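\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{asmp}{Assumption}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Global Convergence of Equilibrium Epidemics with Waning Immunity and Forward-Looking Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether rational social distancing can sustain recurrent waves of a disease that confers temporary immunity. In the Susceptible-Infected-Recovered-Susceptible model with forward-looking susceptible agents, we prove that it cannot: every equilibrium converges to the unique endemic steady state. The result holds for every convex cost of distancing, every positive discount rate, and all epidemiological parameters with basic reproduction number above one. Convergence is uniform across equilibria and extends to sunspot equilibria. With smooth costs, the equilibrium is unique near the steady state and convergence is exponential. We also obtain a turnpike theorem for finite horizons and extend global convergence to populations with births and deaths.
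\end{abstract}

\section{Introduction}

Recovery from influenza or COVID-19 protects a person only temporarily. Such diseases become endemic, and their economic analysis is often a comparison of steady states. This comparison is informative if the epidemic actually approaches a steady state. When behavior is fixed, the standard Susceptible-Infected-Recovered-Susceptible (SIRS) model does so, typically through slowly damped oscillations.

It is much less clear what happens when agents look ahead. Someone who expects a wave has little reason to avoid infection today, because she is likely to be infected soon anyway. She may therefore raise her activity just as prevalence is rising, which enlarges the wave. Someone who expects a lull has more to lose from infection and may deepen the lull. Since the underlying oscillations are only weakly damped, expectations of this kind could conceivably keep them alive forever. To our knowledge, the question has been studied for forward-looking agents with temporary immunity only through steady states, linearization, and simulation. In this paper we settle it for the benchmark model.

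In the model, susceptible agents choose a level of activity. Lower activity is costly and reduces the risk of infection proportionally. Infected agents suffer a flow cost until they recover, and recovered agents eventually become susceptible again. Everyone discounts the future and correctly anticipates prevalence.

Our main result (Theorem \ref{thm:main}) is that every equilibrium converges to the unique endemic steady state. Hence there are no periodic or chaotic equilibria. We do not need agents to be patient, the behavioral response to be weak, or the cost to be smooth or strictly convex. Our second result (Theorem \ref{thm:local}) is that with smooth costs, all equilibria follow one and the same Markov policy after a finite time. We then show that coordination on extrinsic signals cannot sustain waves either.

The proof has two parts. We first compare the population with a fictitious cohort that faces the same prevalence but keeps the steady-state action. The comparison bounds the private loss from infection in terms of the \emph{current} population shares, and neither the cost function nor the discount rate appears in the bound except through the steady state. As a consequence, behavior can amplify a wave only while the population lies in an explicit region of the plane. We then show that whatever happens in this region, no oscillation can maintain its amplitude.

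\subsection{Related literature}

Without behavior, global stability of the SIRS model is classical (Hethcote, 1976), and Lyapunov functions of the type that we use in \eqref{eq:energy} are standard; see for instance O'Regan et al.\ (2010). Oscillations can persist if immunity has a fixed length (Hethcote, Stech, and van den Driessche, 1981), if agents respond to lagged information (d'Onofrio and Manfredi, 2009), or if they imitate each other (Glaubitz and Fu, 2020).

The fatalistic response to expected risk is emphasized by Kremer (1996) and Auld (2003). Reluga (2010) and Elie, Hubert, and Turinici (2020) study forward-looking distancing with permanent immunity, in which case the epidemic ends. Olson and Reluga (2026) study the game without recovery.

The closest global result is due to McAdams, Song, and Zou (2023). In a model with births and deaths but without temporary immunity, they show that the equilibrium is unique and reaches a steady state when the benefit of activity does not depend on the activity of others. When it does, they construct equilibria that never settle down. With temporary immunity, Avery, Chen, and McAdams (2024) analyze steady states. \c{C}enesiz and Guimar\~aes (2020) simulate a discrete-time version of the model studied here and find paths that approach an endemic steady state. Buckley and Vladimirsky (2025) and Doebeli and Vladimirsky (2026) compute finite-horizon equilibria of richer models. Aadland, Finnoff, and Huang (2011) find indeterminacy and instability near the endemic steady state in a different specification, so convergence cannot be taken for granted.

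In mean field games, global convergence is usually derived from the monotonicity condition of Lasry and Lions (2007), as in Cardaliaguet et al.\ (2012) and Gomes, Mohr, and Souza (2013), or from a small violation of it (Cirant and Porretta, 2021). These results do not cover our game, in which agents interact through transition rates. In optimal growth theory, convergence requires patience in general (Scheinkman, 1976; Boldrin and Montrucchio, 1986). We borrow from Lasry and Lions the idea of pairing a difference of value functions with a difference of distributions, and from Willems (1972) the use of storage functions. The comparison with a \emph{signed} cohort and the reduction to a planar problem appear to be new.

\section{Behavioral SIRS model}

\subsection{Model}

\paragraph{Agent types}
Time is continuous and there is a unit mass of agents. Each agent knows whether she is susceptible, infected, or recovered. The corresponding population shares are $S$, $I$, and $R$, with $S+I+R=1$. The initial shares are given and satisfy $I(0)>0$.

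\paragraph{Actions and preferences}
A susceptible agent chooses activity $a\in[0,1]$ and pays the flow cost $c(a)$. An infected agent pays the flow cost $d>0$, and a recovered agent pays nothing. Agents take aggregate variables as given and minimize expected costs discounted at rate $r>0$. This rate may include the arrival rate of a cure that ends the game.

\paragraph{Transmission, recovery, and waning}
A susceptible agent with activity $a$ is infected at rate $\beta aI$. Infected agents recover at rate $\gamma>0$, and immunity is lost at rate $\omega>0$. If $a(t)$ is the average activity of susceptible agents, then
\begin{equation}\label{eq:SIRS}
\dot I=\beta aSI-\gamma I,\qquad \dot R=\gamma I-\omega R,\qquad S=1-I-R.
\end{equation}

\subsection{Assumptions}

\begin{asmp}[Cost of distancing]\label{a:c}
The function $c:[0,1]\to[0,\infty]$ is convex and lower semicontinuous, with $c(1)=0$ and $c(a)>0$ for $a<1$.
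\end{asmp}

This covers linear, quadratic, and logarithmic costs. Infinite values allow for a minimum level of activity.

\begin{asmp}[Endemicity]\label{a:b}
The basic reproduction number $\beta/\gamma$ exceeds $1$.
\end{asmp}

Otherwise $\dot I\le-\beta I^2$, and the disease dies out regardless of behavior. We maintain both assumptions below. We also choose the unit of time so that $\gamma=1$.

\section{Equilibrium analysis}\label{sec:eq}

We first define equilibrium and establish its existence. We then derive the bound on expectations and use it to study the dynamics. Proofs that are not given in the text are in Appendix \ref{app}.

\subsection{Individual best response}

For $y\in\mathbb R$, let
\[
H(y)=\min_{a\in[0,1]}\{c(a)+ay\},\qquad \Phi(y)=\operatorname*{arg\,min}_{a\in[0,1]}\{c(a)+ay\}.
\]
The function $H$ is concave, nondecreasing, and $1$-Lipschitz, with $H(0)=0$. The correspondence $\Phi$ is upper hemicontinuous, its values are nonempty compact intervals, and $\Phi(0)=\{1\}$. It is also nonincreasing:
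\begin{equation}\label{eq:mono}
(a-a')(y-y')\le0\quad\text{if }a\in\Phi(y)\text{ and }a'\in\Phi(y').
\end{equation}

Let $V=(V_S,V_I,V_R)$ be the continuation costs. Write $x=V_I-V_S$ for the loss from infection and $y=\beta Ix$ for the marginal cost of activity. The Bellman equations are
\begin{equation}\label{eq:HJB}
\dot V=rV-F,\qquad F=\bigl(H(y),\ d+V_R-V_I,\ \omega(V_S-V_R)\bigr).
\end{equation}
If an agent follows the plan $b(\cdot)$, her health probabilities $\pi=(\pi_S,\pi_I,\pi_R)$ solve
\begin{equation}\label{eq:pi}
\dot\pi_S=-\beta bI\pi_S+\omega\pi_R,\qquad \dot\pi_I=\beta bI\pi_S-\pi_I,\qquad \dot\pi_R=\pi_I-\omega\pi_R.
\end{equation}

\begin{prop}[Best response]\label{p:br}
For every continuous path $I(\cdot)$ in $[0,1]$, equation \eqref{eq:HJB} has a unique bounded solution, which takes values in $[0,d/r]^3$. A plan $b$ is optimal for a susceptible agent if and only if $b(t)\in\Phi(y(t))$ for almost every $t$.
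\end{prop}

\subsection{Definition and existence of equilibrium}

\begin{defn}[Equilibrium]
An \emph{equilibrium} consists of a measurable path $a:[0,\infty)\to[0,1]$, a solution $(I,R)$ of \eqref{eq:SIRS}, and a bounded solution $V$ of \eqref{eq:HJB} such that $a(t)\in\Phi(y(t))$ for almost every $t$. An \emph{endemic steady state} is a constant equilibrium with $I>0$.
\end{defn}

Because $\Phi(y)$ is an interval, the definition includes mixed and asymmetric equilibria, with $a$ the average action.

\begin{prop}[Existence]\label{p:ex}
There is an equilibrium from every initial state. There is exactly one endemic steady state.
\end{prop}

We mark steady-state values with an asterisk. They satisfy $x^*>0$, $\beta a^*S^*=1$, and $I^*=\omega R^*$.

\subsection{A bound on the effect of expectations}

We measure deviations from the steady state by
\[
j=\frac{I}{I^*},\qquad m=\frac{R^*-R}{S^*},\qquad \sigma=\frac{S}{S^*},\qquad X=\frac{x}{x^*},
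\]
and we put $\eps=I^*/S^*$ and $\eta=\omega$. Then $\sigma-1=m-\eps(j-1)$, and \eqref{eq:SIRS} becomes
\begin{subequations}\label{eq:plane}
\begin{align}
\dot m&=-\eta m-\eps(j-1),\label{eq:m}\\
\dot j/j&=m-\eps(j-1)+\sigma(a/a^*-1).\label{eq:j}
\end{align}
\end{subequations}
Let $\Lambda(j)=j-1-\log j\ge0$. The ``energy'' $E=\eps\Lambda(j)+m^2/2$ satisfies
\begin{equation}\label{eq:energy}
\dot E=-\eps^2(j-1)^2-\eta m^2+\eps\sigma(a/a^*-1)(j-1).
\end{equation}
Thus behavior feeds a wave exactly when $(a-a^*)(j-1)>0$. This is impossible if $x\equiv x^*$, but it can happen when expectations move $x$.

To limit this effect, define
\[
\kappa=\frac{\eps(1+\eta)}{\eta},\qquad \theta=\min\{1,1/\kappa\},\qquad A(s)=\int_0^s\frac{t}{g_1(t)}\dd t,
\]
where $g_1(t)=1$ for $t\le0$ and $g_1(t)=1+\min\{t,4\kappa/t\}$ for $t>0$. Note that $0\le A(s)\le s^2/2$, that $A(s)=s^2/2$ for $s\le0$, and that $A(s)=\Lambda(1+s)$ for $0\le s\le2\sqrt\kappa$.

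\begin{prop}[Bound on the loss from infection]\label{p:key}
In every equilibrium and at every date,
\begin{subequations}\label{eq:key}
\begin{align}
(X-1)(\sigma-1-s)&\le\eps\Lambda(j)+A(s)+\eta m^2/2\quad\text{for all }s\in[-1,1+m+\eps],\label{eq:keya}\\
(X-1)(\sigma-1)&\le\eps\Lambda(j)+\theta\eta m^2/2.\label{eq:keyb}
\end{align}
\end{subequations}
\end{prop}

The intuition is as follows. The loss from infection can be far below normal only if a large wave is coming, and a large wave needs a large stock of susceptible or infected agents today. The current state therefore limits what agents can rationally expect.

Write $p=1-1/j$. Let $B=B(\eps,\eta)$ be the set of $(j,m)\in(0,\infty)\times\mathbb R$ such that
\begin{subequations}\label{eq:B}
\begin{align}
p(s-m)+\eps\Lambda(1/j)&\le A(s)+\eta m^2/2\quad\text{for all }s\in(-1,1+m+\eps),\label{eq:Ba}\\
-pm+\eps\Lambda(1/j)&\le\theta\eta m^2/2.\label{eq:Bb}
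\end{align}
\end{subequations}
This set is closed in $(0,\infty)\times\mathbb R$ and contains the line $j=1$. When the interval in \eqref{eq:Ba} is nonempty, the inequality extends to its endpoints by continuity.

\begin{prop}[Behavior amplifies waves only in $B$]\label{p:B}
In every equilibrium,
\begin{equation}\label{eq:D}
\frac{\mathrm d}{\mathrm dt}\Lambda(j)\le(j-1)\bigl(m-\eps(j-1)\bigr)\quad\text{for almost every $t$ with }(j,m)\notin B.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:j}, it suffices to show that $(a-a^*)(j-1)>0$ implies $(j,m)\in B$. Note that $y/y^*=jX$. If $j>1$ and $a>a^*$, then \eqref{eq:mono} gives $X\le1/j$. If $j<1$ and $a<a^*$, it gives $X\ge1/j$. In both cases $p$ lies between $0$ and $1-X$. The right-hand sides of \eqref{eq:key} are nonnegative, so these inequalities remain true when $1-X$ is replaced by $p$. Substituting $\sigma-1=m-\eps(j-1)$ and $p(j-1)-\Lambda(j)=\Lambda(1/j)$ gives \eqref{eq:B}.
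\end{proof}

\subsection{Equilibrium dynamics}

We can now dispense with the value functions. Given any $\eps,\eta>0$, call $(j,m):\mathbb R\to(0,\infty)\times\mathbb R$ a \emph{complete path} if $(\log j,m)$ is bounded and Lipschitz, \eqref{eq:m} and \eqref{eq:D} hold, and
\begin{equation}\label{eq:box}
\dot j/j\ge-1,\qquad -\frac1{1+\eta}\le m\le\frac{\eps}{\eta}.
\end{equation}
A perpetual equilibrium wave would give rise to such a path.

\begin{prop}[No perpetual waves]\label{p:plane}
For all $\eps,\eta>0$, the only complete path is $(j,m)\equiv(1,0)$.
\end{prop}

Our main result follows from this proposition by compactness.

\begin{thm}[Global convergence]\label{thm:main}
Suppose Assumptions \ref{a:c} and \ref{a:b} hold, and let $r>0$ be arbitrary.
\begin{enumerate}
\item[(i)] In every equilibrium, $(I,R,V)(t)\to(I^*,R^*,V^*)$ as $t\to\infty$. For each $\delta>0$, the convergence is uniform over all equilibria with $I(0)\ge\delta$.
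\item[(ii)] For every $\rho>0$, all equilibria whose initial shares are close enough to $(I^*,R^*)$ stay within $\rho$ of $(I^*,R^*,V^*)$ forever.
\end{enumerate}
\end{thm}

If $c$ is strictly convex, then $\Phi$ is a continuous function, so activity also converges to $a^*$. The next theorem describes the final approach when costs are smooth. Its hypothesis holds, for example, if $a^*$ is interior and $c$ is $C^2$ with $c''>0$ near $a^*$.

\begin{thm}[Determinacy]\label{thm:local}
Suppose in addition that $H$ is $C^2$ near $y^*$. Then there is exactly one equilibrium from each initial state in a neighborhood of $(I^*,R^*)$, and it is generated by a $C^1$ Markov policy $a=\alpha(I,R)$. Every equilibrium, from any initial state, follows this policy after a finite time and converges exponentially.
\end{thm}

\section{Extensions}

\subsection{Sunspots}

Agents might coordinate their pessimism on public signals that have no direct effect on the disease. Let these signals generate a filtration satisfying the usual conditions. A \emph{sunspot equilibrium} consists of a progressively measurable process $a$, the pathwise solution $(I,R)$ of \eqref{eq:SIRS}, and a bounded adapted c\`adl\`ag process $V$. We require that $V(t)+\int_0^t(F-rV)\dd\tau$ be a martingale, which is the stochastic form of \eqref{eq:HJB}, and that $a\in\Phi(y)$ almost everywhere.

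\begin{thm}[No sunspot waves]\label{thm:sun}
Theorem \ref{thm:main} holds almost surely for sunspot equilibria, with deterministic bounds that do not depend on the signals.
\end{thm}

\subsection{Finite horizons}

An equilibrium with horizon $T$ satisfies the same conditions on $[0,T]$, with any terminal value $V(T)\in[0,d/r]^3$.

\begin{thm}[Turnpike]\label{thm:turn}
For all $\delta,\rho>0$ there is $\tau$ such that, for every $T$, every equilibrium with horizon $T$ and $I(0)\ge\delta$ has $(I,R)$ within $\rho$ of $(I^*,R^*)$ on $[\tau,T-\tau]$.
\end{thm}

\subsection{Births and deaths}

Suppose that all agents die at rate $\mu>0$ from unrelated causes and are replaced by susceptible newborns. Agents then discount at rate $r+\mu$, and
\[
\dot I=\beta aSI-(\gamma+\mu)I,\qquad \dot R=\gamma I-(\omega+\mu)R.
\]

\begin{thm}[Population turnover]\label{thm:birth}
If Assumption \ref{a:c} holds, $\beta>\gamma+\mu$, and $0\le\omega\le\gamma$, then Proposition \ref{p:ex} and Theorem \ref{thm:main} hold in this model.
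\end{thm}

The case $\omega=0$ is the classical endemic SIR model with lifelong immunity.

\section{Concluding remarks}

We have shown that forward-looking distancing cannot sustain waves in the SIRS model, whatever the degree of patience, the convex cost of distancing, or the signals on which agents coordinate. An explanation of recurrent waves must therefore rely on something outside this model, such as seasonality, new variants, delays, or complementarities in activity.

Two limitations remain. We have not proved that the equilibrium is unique far from the steady state, although Theorem \ref{thm:main} shows that any multiplicity is transitory. Our argument also uses identical agents who observe their health status and exponentially distributed durations. The last feature cannot simply be dropped, since immunity of fixed length can produce cycles even when behavior is fixed.

\section*{References}
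\begin{small}
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Aadland, D., D. Finnoff, and K. X. D. Huang (2011). The dynamics of economic epidemiology equilibria. MPRA Paper 29299.
\item Auld, M. C. (2003). Choices, beliefs, and infectious disease dynamics. \emph{J. Health Econ.} 22.
\item Avery, C., F. Chen, and D. McAdams (2024). Steady-state social distancing and vaccination. \emph{AER: Insights} 6, 1--19.
\item Boldrin, M. and L. Montrucchio (1986). On the indeterminacy of capital accumulation paths. \emph{J. Econ. Theory} 40.
\item Buckley, F. and A. Vladimirsky (2025). Behavioral patterns and mean-field games in epidemiological models. arXiv:2512.20547.
\item Cardaliaguet, P., J.-M. Lasry, P.-L. Lions, and A. Porretta (2012). Long time average of mean field games. \emph{Netw. Heterog. Media} 7.
\item \c{C}enesiz, M. A. and L. Guimar\~aes (2020). COVID-19: What if immunity wanes? arXiv:2008.03283.
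\item Cirant, M. and A. Porretta (2021). Long time behavior and turnpike solutions in mildly non-monotone mean field games. \emph{ESAIM Control Optim. Calc. Var.} 27.
\item Doebeli, C. and A. Vladimirsky (2026). Partial health status observability and time horizon uncertainty in mean-field game epidemiological models. arXiv:2604.04305.
\item d'Onofrio, A. and P. Manfredi (2009). Information-related changes in contact patterns may trigger oscillations in the endemic prevalence of infectious diseases. \emph{J. Theor. Biol.} 256.
\item Elie, R., E. Hubert, and G. Turinici (2020). Contact rate epidemic control of COVID-19: an equilibrium view. \emph{Math. Model. Nat. Phenom.} 15.
\item Glaubitz, A. and F. Fu (2020). Oscillatory dynamics in the dilemma of social distancing. arXiv:2011.13358.
\item Gomes, D. A., J. Mohr, and R. R. Souza (2013). Continuous time finite state mean field games. \emph{Appl. Math. Optim.} 68.
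\item Hethcote, H. W. (1976). Qualitative analyses of communicable disease models. \emph{Math. Biosci.} 28.
\item Hethcote, H. W., H. W. Stech, and P. van den Driessche (1981). Nonlinear oscillations in epidemic models. \emph{SIAM J. Appl. Math.} 40.
\item Kremer, M. (1996). Integrating behavioral choice into epidemiological models of AIDS. \emph{Q. J. Econ.} 111.
\item Lasry, J.-M. and P.-L. Lions (2007). Mean field games. \emph{Japan. J. Math.} 2.
\item McAdams, D., Y. Song, and D. Zou (2023). Equilibrium social activity during an epidemic. \emph{J. Econ. Theory} 207, 105591.
\item Olson, C. D. and T. C. Reluga (2026). Social distancing equilibria in games under conventional SI dynamics. arXiv:2603.12107.
\item O'Regan, S. M., T. C. Kelly, A. Korobeinikov, M. J. A. O'Callaghan, and A. V. Pokrovskii (2010). Lyapunov functions for SIR and SIRS epidemic models. \emph{Appl. Math. Lett.} 23.
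\item Reluga, T. C. (2010). Game theory of social distancing in response to an epidemic. \emph{PLoS Comput. Biol.} 6.
\item Scheinkman, J. A. (1976). On optimal steady states of $n$-sector growth models when utility is discounted. \emph{J. Econ. Theory} 12.
\item Willems, J. C. (1972). Dissipative dynamical systems, part I: General theory. \emph{Arch. Ration. Mech. Anal.} 45.
\end{list}
\end{small}

\appendix
\section{Proofs}\label{app}

\begin{proof}[Proof of Proposition \ref{p:br}]
Let $K=\beta+1+\omega$. The map $V\mapsto KV+F$ is monotone, and adding a constant $k$ to every coordinate of $V$ adds $Kk$ to every coordinate of its image. Hence
\[
V\mapsto\int_t^\infty\e^{-(r+K)(\tau-t)}(KV+F)\dd\tau
\]
is a contraction on bounded continuous functions and preserves the bounds $0\le V_h\le d/r$. Its fixed points are the bounded solutions of \eqref{eq:HJB}. Differentiating $\e^{-rt}\pi\cdot V$ shows that the cost of the plan $b$ is
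\[
\pi(0)\cdot V(0)+\int_0^\infty\e^{-rt}\pi_S\,[c(b)+by-H(y)]\dd t.
\]
Since $\pi_S>0$, the characterization of optimal plans follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ex}]
The set of measurable $a:[0,\infty)\to[0,1]$ is convex, compact, and metrizable in the weak$^*$ topology. Let $a_k\to a$. The corresponding $(I_k,R_k,V_k)$ are uniformly bounded and Lipschitz. Every locally uniform limit solves \eqref{eq:SIRS} and \eqref{eq:HJB} for $a$, so by uniqueness $y_k\to y$ locally uniformly.

The set of best responses is nonempty and convex. A plan $b$ belongs to it if and only if $\int_0^T[c(b)+by-H(y)]\dd t\le0$ for all $T$. Since $b\mapsto\int_0^Tc(b)\dd t$ is weakly lower semicontinuous, the best response correspondence has a closed graph. The Kakutani--Fan--Glicksberg theorem gives an equilibrium.

For constant $I$, the equations \eqref{eq:HJB} reduce to
\[
x+\frac{r+1+\omega}{(r+1)(r+\omega)}H(\beta Ix)=\frac d{r+1}.
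\]
This equation has a unique solution $x(I)>0$, and $y(I)=\beta Ix(I)$ is continuous and strictly increasing, with $y(0)=0$. An endemic steady state is a solution $0<I<\omega/(1+\omega)$ of
\[
\frac1{\beta[1-(1+1/\omega)I]}\in\Phi(y(I)).
\]
The left-hand side increases strictly and continuously from $1/\beta<1$ to $\infty$. The right-hand side is a nonincreasing, upper hemicontinuous, interval-valued correspondence that equals $\{1\}$ at $I=0$. Hence there is exactly one solution.
\end{proof}

To prove Proposition \ref{p:key}, we need two lemmas on a cohort that always takes the action $a^*$. Its infection rate is $\beta a^*I=I/S^*=\eps j$. The first lemma allows the cohort to start with a negative mass of infected agents.

\begin{lem}\label{l:pos}
Let $\pi$ solve \eqref{eq:pi} with $b=a^*$ on $[t,\infty)$. Suppose that at time $t$ its coordinates sum to $1$ and satisfy $\pi_S\ge0$, $\pi_R\ge0$, and $\pi_I\ge-S^*$. Then $\pi$ is bounded and $\pi_S\ge0$ at all later times.
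\end{lem}

\begin{proof}
The system is linear and preserves nonnegativity and total mass. Thus $\pi$ is the difference of two nonnegative solutions, the second of which has mass at most $S^*$. It follows that $\pi$ is bounded and $\pi_R\ge-S^*$.

Whenever $\pi_I\ge1$, we therefore have $\pi_S=1-\pi_I-\pi_R\le S^*$, and so $\dot\pi_I=I\pi_S/S^*-\pi_I\le I-1\le0$. Since $\pi_I\le1$ initially, $\pi_I\le1$ always. Hence $\pi_R\ge-\pi_S$ and $\dot\pi_S\ge-(\eps j+\omega)\pi_S$, which implies $\pi_S\ge0$.
\end{proof}

\begin{lem}\label{l:stor}
Let $\pi$ be as in Lemma \ref{l:pos}, and put $s=\pi_S/S^*-1$ and $n=(\pi_R-R^*)/S^*$. Let $\vartheta>0$. Let $g:[-1,\infty)\to(0,\infty)$ be continuous, and suppose that for all $s$ the value $g=g(s)$ lies between $1$ and $1+s$ and satisfies
\begin{equation}\label{eq:valid}
s^2(1-\vartheta g)^2\le4\vartheta\kappa\,g\,s(g-1).
\end{equation}
Then $P=\int_0^s t/g(t)\dd t+\vartheta\eta n^2/2$ satisfies $\eps s(j-1)\le-\dot P$. These conditions on $(g,\vartheta)$ hold for $(g_1,1)$. If $\kappa>1$, they also hold for $(g_2,1/\kappa)$, where $g_2(s)=\min\{1+s/2,\kappa\}$.
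\end{lem}

\begin{proof}
We have $\dot s=-\eps j(1+s)+\eps+\eta n$ and $\dot n=-s-(1+\eta)n$. Therefore
\begin{equation}\label{eq:Pdot}
\eps s(j-1)+\dot P=\eps js\Bigl(1-\frac{1+s}g\Bigr)-\eps s\Bigl(1-\frac1g\Bigr)+\eta ns\Bigl(\frac1g-\vartheta\Bigr)-\vartheta\eta(1+\eta)n^2.
\end{equation}
The first term is nonpositive because $g$ lies between $1$ and $1+s$. The maximum over $n$ of the remaining terms is
\begin{equation}\label{eq:maxn}
\frac{\eta\,s^2(1/g-\vartheta)^2}{4\vartheta(1+\eta)}-\eps s\Bigl(1-\frac1g\Bigr),
\end{equation}
which is nonpositive by \eqref{eq:valid}.

Both $g_1$ and $g_2$ lie between $1$ and $1+s$. For $(g_1,1)$, both sides of \eqref{eq:valid} vanish if $s\le0$. If $s>0$, it follows from $s(g_1-1)\le4\kappa\le4\kappa g_1$. For $(g_2,1/\kappa)$, the left-hand side vanishes if $g_2=\kappa$. Otherwise \eqref{eq:valid} reduces to $(1-g_2/\kappa)^2\le2g_2$, which holds because $1/2\le g_2\le\kappa$.
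\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
Let $v=V-V^*$. For any solution $\pi$ of \eqref{eq:pi}, possibly signed, \eqref{eq:HJB} gives
\begin{equation}\label{eq:pair}
\frac{\mathrm d}{\mathrm dt}(v\cdot\pi)-r\,v\cdot\pi=\pi_S\bigl[H(y^*)-H(y)+\beta bI(x-x^*)\bigr].
\end{equation}
If $b=a$, then $H(y)=c(a)+ay$ and $H(y^*)\le c(a)+ay^*$, so the bracket is at most $-\beta ax^*(I-I^*)$. If $b=a^*$, the symmetric argument shows that it is at least $-\beta a^*x^*(I-I^*)$.

Fix $t$ and abbreviate $\langle f\rangle=\int_t^\infty\e^{-r(\tau-t)}f(\tau)\dd\tau$. For bounded $\pi$ with $\pi_S\ge0$, integration yields
\begin{subequations}\label{eq:two}
\begin{align}
v(t)\cdot\pi(t)&\ge x^*\langle\beta a\pi_S(I-I^*)\rangle&&\text{if }b=a,\label{eq:low}\\
v(t)\cdot\pi(t)&\le x^*\langle\beta a^*\pi_S(I-I^*)\rangle&&\text{if }b=a^*.\label{eq:up}
\end{align}
\end{subequations}

Apply \eqref{eq:low} to the population $(S,I,R)$. By \eqref{eq:SIRS},
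\[
\beta aS(I-I^*)=I-I^*+I^*\frac{\mathrm d}{\mathrm dt}\Lambda(j).
\]
Since $\Lambda\ge0$, integration by parts gives
\begin{equation}\label{eq:low2}
v(t)\cdot(S,I,R)(t)\ge x^*\bigl[\langle I-I^*\rangle-I^*\Lambda(j(t))\bigr].
\end{equation}

Next take $s_0\in[-1,1+m(t)+\eps]$, and start a cohort with $b=a^*$ from
\[
\pi_S(t)=S^*(1+s_0),\qquad \pi_R(t)=R(t),\qquad \pi_I(t)=1-\pi_S(t)-\pi_R(t).
\]
Because $1-R=S^*(1+m+\eps)$, we have $\pi_I(t)\ge-S^*$, so Lemma \ref{l:pos} applies. Moreover,
\[
\beta a^*\pi_S(I-I^*)=I-I^*+S^*\eps s(j-1).
\]
Lemma \ref{l:stor} and $P\ge0$ give $\langle\eps s(j-1)\rangle\le P(t)$. Thus \eqref{eq:up} implies
\begin{equation}\label{eq:up2}
v(t)\cdot\pi(t)\le x^*\bigl[\langle I-I^*\rangle+S^*P(t)\bigr].
\end{equation}

Subtract \eqref{eq:low2} from \eqref{eq:up2}. The terms $\langle I-I^*\rangle$ cancel, and the left-hand side equals $(x-x^*)(S-\pi_S)$ at time $t$. Dividing by $x^*S^*$, we obtain
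\[
(X-1)(\sigma-1-s_0)\le\eps\Lambda(j)+P(t).
\]
Since $n(t)=-m(t)$, the pair $(g_1,1)$ gives \eqref{eq:keya}. The value $s_0=0$ is always allowed. It gives \eqref{eq:keyb}, using $(g_1,1)$ if $\kappa\le1$ and $(g_2,1/\kappa)$ if $\kappa>1$.
\end{proof}

To prove Proposition \ref{p:plane}, we need two lemmas on the shape of $B$, one for each side of the line $j=1$. From now on let $\nu=\sqrt{1+\eta}>1$ and $t_+=\max\{t,0\}$.

\begin{lem}\label{l:upper}
Let $(j,M)\in B$ with $j\ge1$ and $0<M\le\min\{1/\nu^2,\eps/\eta\}$. Put $u=j-1$ and $N=\nu M$. Then
\[
\Lambda(j)\le Nu\qquad\text{and}\qquad \eps\Lambda(j)\le\tfrac12M^2+\tfrac13M^3+\tfrac32\eta M^2.
\]
\end{lem}

\begin{proof}
We have $\nu^2M\le\min\{1,\kappa,M+\eps\}$, so $2\nu^2M\le\min\{2\sqrt\kappa,1+M+\eps\}$. Put $Q=\eta M^2/2=(N^2-M^2)/2$. Then \eqref{eq:Ba} gives
\begin{equation}\label{eq:Wup}
p(s-M)+\eps\Lambda(1/j)\le\Lambda(1+s)+Q\qquad\text{for }0\le s\le2\nu^2M.
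\end{equation}
We shall use the inequality $\log(1+s)\ge2s/(2+s)$ for $s\ge0$. It implies $\Lambda(1+s)\le s^2/(2+s)$, and also $\Lambda(j)\le j\Lambda(1/j)$ for $j\ge1$.

Suppose that $p>2N/(1+N)$. Since $N\le1$, we have $p>N$ and hence $Q\le p(N-M)$. Taking $s=2N$ in \eqref{eq:Wup} gives $pN\le2N^2/(1+N)$, a contradiction. Therefore $p\le2N/(1+N)$ and
\[
\Lambda(j)\le\frac{u^2}{2+u}=\frac{up}{2-p}\le Nu.
\]

For the second claim, note that $M+Q\le\nu^2M\le1$. Hence $s=\e^{M+Q}-1\le2(M+Q)$ is allowed in \eqref{eq:Wup}, and it satisfies $s-M=\Lambda(1+s)+Q$. Multiplying \eqref{eq:Wup} by $j=1+u$ and using $jp=u$, we get
\[
\eps\Lambda(j)\le\eps j\Lambda(1/j)\le Q+\e^{M+Q}-1-(M+Q).
\]
On $[0,1]$, the function $\e^t-1-t$ has derivative at most $2$ and is bounded by $t^2/2+t^3/3$. The last expression is therefore at most $M^2/2+M^3/3+3Q$.
\end{proof}

\begin{lem}\label{l:lower}
Let $(j,-z)\in B$ with $j\le1$ and $0<z\le M\le1/\nu^2$. Put $u=1-j$, $N=\nu M$, and $b=\eps\Lambda(j)+2\eps u$. Then $2\eps\Lambda(j)+(N-b)_+^2\le N^2$.
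\end{lem}

\begin{proof}
We may assume $j<1$. Put $w=\Lambda(j)/u$ and note that $|p|=1/j-1$. Since $\log(1/j)/(1-j)\le1/\sqrt j$, we have $|p|\ge2w+w^2$. Since $\Lambda(j)+\Lambda(1/j)=u|p|$, it follows that
\begin{equation}\label{eq:w}
\Lambda(1/j)\ge uw(1+w)\ge\Lambda(j).
\end{equation}
Taking $s=-t$ in \eqref{eq:Ba} and using $z\le M$, we obtain
\begin{equation}\label{eq:Wlow}
|p|(t-M)+\eps\Lambda(1/j)\le\tfrac12t^2+\tfrac12(N^2-M^2)\qquad\text{for }0\le t\le1.
\end{equation}
The choice $t=M$ gives $2\eps\Lambda(1/j)\le N^2$. By \eqref{eq:w}, this proves the claim if $b\ge N$.

Let $b<N$. We must show that $2\eps uw\le b(2N-b)$. If $w\le N$, then $2\eps uw\le bN$, which suffices. So let $w>N$. Because $b=\eps u(w+2)$, the claim is equivalent to
\begin{equation}\label{eq:goal}
2w(1-N)+\eps u(w+2)^2\le4N.
\end{equation}

Now $|p|>2N$, so $(N^2-M^2)/2\le|p|(N-M)$, and \eqref{eq:Wlow} gives $|p|(t-N)\le t^2/2$. If $N\le1/2$, the choice $t=2N$ yields $|p|\le2N$, a contradiction. Hence $1/2<N\le1$, and the choice $t=1$ yields
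\[
2w(1-N)\le|p|(1-N)\le1/2<N.
\]
Finally, \eqref{eq:w} gives $\eps u\le N^2/(2w(1+w))$, and $(w+2)^2/(w(1+w))$ is decreasing in $w$. Therefore
\[
\eps u(w+2)^2\le\frac{N(N+2)^2}{2(1+N)}\le\frac94N.
\]
Adding the last two bounds proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:plane}]
Conditions \eqref{eq:m}, \eqref{eq:D}, and \eqref{eq:box} are preserved under locally uniform limits. For \eqref{eq:D}, this is because the complement of $B$ is open, so the inequality passes to the limit in integral form.

Let $Z=\sup|m|$. If $Z=0$, then $j\equiv1$ by \eqref{eq:m}. Suppose $Z>0$. Passing to a limit of time translates, we may assume that $|m(0)|=Z$ and $|m|\le Z$. Define
\[
(u,z)=\begin{cases}(j-1,\ m)&\text{if }m(0)=-Z\quad\text{(the upper case)},\\(1-j,\ -m)&\text{if }m(0)=Z\quad\text{(the lower case)},\end{cases}
\]
and let $L=\eps\Lambda(j)$. In both cases $z(0)=-Z$, and $L$ is a strictly increasing function of $u$ on $u\ge0$. Furthermore,
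\begin{equation}\label{eq:uz}
\dot z=-\eta z-\eps u,\qquad \dot L\le\eps u(z-\eps u)\quad\text{outside }B.
\end{equation}
Since $z$ is $C^1$ and is minimal at $0$, we have $\eps u(0)=\eta Z>0$. We trace the path backward to its last visit to $B$ and derive a contradiction in five steps.

\medskip\noindent\textbf{Step 1.} \emph{The path is outside $B$ whenever $u>0$, $z\le0$, and $\eps u\ge\eta|z|$.}

At such a point $-pm=|p||m|$ and
\[
|p|\ge\frac u{1+u}\ge\frac{\eta|m|}{\eps+\eta|m|}.
\]
We have $\theta\eps\le\eps/\kappa<1$, and \eqref{eq:box} gives $\eta|m|\le\max\{1,\eps\}$. Hence $\theta(\eps+\eta|m|)\le2$, and so $-pm\ge\theta\eta m^2/2$. Since $\Lambda(1/j)>0$, condition \eqref{eq:Bb} fails.

\medskip\noindent\textbf{Step 2.} \emph{There are times $t_{-1}\le t_0<t_1<0$ with the following properties. We have $u(t_{-1})=0$ and $z(t_1)=0$. On $(t_{-1},0)$ we have $u>0$ and $\dot z<0$. On $[t_1,0]$, $u$ is strictly decreasing. The path is in $B$ at $t_0$ and outside $B$ on $(t_0,0]$.}

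Let $(t_1,0]$ be the maximal interval on which $u>0$, $z<0$, and the path is outside $B$. It is nonempty by Step 1. On it $\dot L\le-\eps^2u^2$, so $u$ is strictly decreasing and $\dot L\le-\eta^2Z^2$. As $L$ is bounded, $t_1$ is finite. On $[t_1,0)$ we have $\eps u>\eta Z\ge\eta|z|$, so $\dot z<0$. By Step 1 the path is outside $B$ at $t_1$, and maximality forces $z(t_1)=0$.

While $u>0$, the function $\e^{\eta t}z$ is strictly decreasing. If $u$ were positive at all times before $t_1$, then $z$ would be unbounded as $t\to-\infty$. Hence there is a last time $t_{-1}<t_1$ with $u=0$. We have $z>0$ on $[t_{-1},t_1)$, so $\dot z<0$ there. The path is in $B$ at $t_{-1}$, and we let $t_0$ be its last visit to $B$ before $t_1$.

\medskip
Write $u_0,z_0,L_0$ for the values at $t_0$ and put $q=\eps u_0$. Note that $0<z_0\le Z$.

\medskip\noindent\textbf{Step 3.} \emph{We have}
\begin{equation}\label{eq:star}
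\nu^2Z^2<2L_0+(\nu z_0-2q)_+^2.
\end{equation}
\emph{Moreover, if $2q\ge\nu z_0$, then $L(t_1)\le L_0$.}

On $[t_1,0]$ we have $z\le0$, $z-\eps u=\nu^2z+\dot z$, and $\eps u\ge-\dot z$. So \eqref{eq:uz} gives
\begin{equation}\label{eq:second}
\dot L\le(\nu^2z-\eps u)(-\dot z).
\end{equation}
Integrating, with $z$ as the variable of integration, we get
\begin{equation}\label{eq:int}
L(t)\ge L(0)+\frac{\nu^2}2\bigl(Z^2-z(t)^2\bigr)+\int_{-Z}^{z(t)}\eps u\dd z\qquad\text{for }t\in[t_1,0],
\end{equation}
where $L(0)>0$. If $u(t_1)\le u_0$, then $L(t_1)\le L_0$, and \eqref{eq:int} at $t_1$ proves both claims.

Suppose that $u(t_1)>u_0$. Let $t'$ be the last time in $[t_0,t_1]$ with $u=u_0$. Let $t_2$ be the last time in $(t_1,0]$ with $u\ge u_0$, and put $Y=-z(t_2)>0$. On $[t',t_2]$ we have $\eps u\ge q$, and we claim that $\dot L\le\psi(z)(-\dot z)$, where
\[
\psi(z)=\begin{cases}z-q&\text{if }z\ge q,\\(z-q)/\nu^2&\text{if }0\le z<q,\\ \nu^2z-q&\text{if }z<0.\end{cases}
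\]
For $z<0$ this follows from \eqref{eq:second}. For $z\ge0$ we have $\dot L\le\eps u(z-q)$ and $\eps u\le-\dot z$, which settles the first case. In the second case, $z<q\le\eps u$ implies $-\dot z\le\nu^2\eps u$, which settles it as well.

Therefore
\[
0\le L(t_2)-L(t')\le\int_{-Y}^{z(t')}\psi(z)\dd z.
\]
Since $\psi<0$ below $q$, we must have $q<z(t')\le z_0$. Evaluating the integral gives
\[
\frac{\nu^2Y^2}2+qY+\frac{q^2}{2\nu^2}\le\frac{(z_0-q)^2}2,\qquad\text{that is,}\qquad \nu Y+\frac q\nu\le z_0-q.
\]
In particular $Y<z_0\le Z$. Hence $t_2<0$, so $u(t_2)=u_0$ and $L(t_2)=L_0$. Furthermore,
\[
0<\nu Y\le z_0-q-q/\nu\le\nu z_0-2q,
\]
because the last two expressions differ by $(\nu-1)(z_0-q/\nu)\ge0$. Thus the present case requires $2q<\nu z_0$, and \eqref{eq:int} at $t_2$ gives \eqref{eq:star}.

\medskip\noindent\textbf{Step 4.} \emph{The upper case is impossible.}

By \eqref{eq:box}, we have $z_0\le\eps/\eta$ and $z_0\le Z\le1/\nu^2$. So Lemma \ref{l:upper} applies with $M=z_0$ and $N=\nu z_0$. If $2q<N$, its first bound gives $L_0\le qN$, and then
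\[
2L_0+(N-2q)^2\le N^2-2q(N-2q)\le\nu^2Z^2.
\]
This contradicts \eqref{eq:star}.

If $2q\ge N$, then $L(t_1)\le L_0$ by Step 3. On $[t_1,0]$, the function $\eps u-L=\eps\log j$ is decreasing. Together with \eqref{eq:int}, this gives
\[
\eps u(t)\ge\eps u(0)+L(t)-L(0)\ge\eta Z+\tfrac12\bigl(Z^2-z(t)^2\bigr).
\]
Substituting this bound into \eqref{eq:int} at $t_1$, we obtain
\[
L_0>\tfrac12\nu^2Z^2+\eta Z^2+\tfrac13Z^3=\tfrac12Z^2+\tfrac13Z^3+\tfrac32\eta Z^2.
\]
Since $Z\ge M$, this contradicts the second bound of Lemma \ref{l:upper}.

\medskip\noindent\textbf{Step 5.} \emph{The lower case is impossible.}

On $[t_{-1},t_0]$ we have $z>0$ and $\dot L=-\eps u\,\dot j/j\le\eps u$ by \eqref{eq:box}. Hence $z+L$ is nonincreasing there, and
\[
M:=z_0+L_0\le z(t_{-1})\le\min\{Z,1/\nu^2\}.
\]
With $N=\nu M$ and $b=L_0+2q$, we have $\nu z_0-2q\le N-b$. Lemma \ref{l:lower} shows that the right-hand side of \eqref{eq:star} is at most $N^2\le\nu^2Z^2$, a contradiction.
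\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider any solution of \eqref{eq:SIRS} with $a\in[0,1]$ and $I(0)\ge\delta$ that satisfies \eqref{eq:D}. By Proposition \ref{p:B}, this includes all equilibria with $I(0)\ge\delta$.

We first obtain uniform bounds. Clearly $-1\le\dot j/j\le\beta$ and $j\le1/I^*$. From $R\ge0$ we get $m\le\eps/\eta$. From $\dot R\le1-(1+\eta)R$ and $R^*=(1-S^*)/(1+\eta)$ we get
\begin{equation}\label{eq:mlow}
m(t)\ge-\frac1{1+\eta}-\frac{\e^{-(1+\eta)t}}{S^*}.
\end{equation}
So $m\ge-1$ after a time $T_0$ that does not depend on the solution.

Taking $s=m$ in \eqref{eq:Ba} shows that there is $j_*>0$ such that $j\ge j_*$ at all points of $B$ with $-1\le m\le\eps/\eta$. After $T_0$, the energy $E$ is therefore nonincreasing whenever $j<j_*$, by \eqref{eq:m} and \eqref{eq:D}. It is bounded on the set where $j\ge j_*$, and $I(t)\ge\delta\e^{-T_0}$ for $t\le T_0$. Hence $\log j$ is bounded, uniformly over time and over solutions.

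If $(j,m)$ did not converge to $(1,0)$ uniformly, there would be solutions $(j_k,m_k)$ and times $t_k\to\infty$ at which they are bounded away from $(1,0)$. By the Arzel\`a--Ascoli theorem and \eqref{eq:mlow}, a subsequence of the translates $(j_k,m_k)(t_k+\cdot)$ converges to a complete path other than $(1,0)$. This contradicts Proposition \ref{p:plane} and proves (i) for $(I,R)$.

Suppose that (ii) fails for $(I,R)$. Then there are solutions whose initial states tend to $(1,0)$ and which are bounded away from $(1,0)$ at times $t_k$. By what we just proved, the $t_k$ are bounded. A subsequence converges to a nonconstant path on $[0,\infty)$ that starts at $(1,0)$. This path satisfies \eqref{eq:box}, because it starts with $R<1/(1+\eta)$. Extending it by $(1,0)$ to negative times again contradicts Proposition \ref{p:plane}.

Finally, apply \eqref{eq:two} to an agent who is in state $h$ at time $t$. This gives
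\begin{equation}\label{eq:Vb}
|V_h(t)-V_h^*|\le\frac{\beta x^*}r\sup_{\tau\ge t}|I(\tau)-I^*|,
\end{equation}
which proves both claims for $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $w=V_S-V_R$. Near the steady state $a=H'(y)$, so $(I,R,x,w)$ solves the $C^1$ system that consists of \eqref{eq:SIRS} and
\[
\dot x=(r+1)x+w-d+H(y),\qquad \dot w=(r+\eta)w-H(y).
\]
Conversely, a solution that stays near the steady state is an equilibrium, with $V_S=\langle H(y)\rangle$. Put $i=\log j$, $\chi=X-1$, $\phi=(w-w^*)/x^*$, and $k=-y^*H''(y^*)/a^*\ge0$. The linearized system is
\begin{align*}
\tfrac{\mathrm d}{\mathrm dt}i&=m-\eps i-k(i+\chi),&\dot m&=-\eta m-\eps i,\\
\dot\chi&=(r+1)\chi+\phi+\eps(i+\chi),&\dot\phi&=(r+\eta)\phi-\eps(i+\chi).
\end{align*}

Suppose that $\lambda$ is an eigenvalue with $\operatorname{Re}\lambda=0$, and put $\zeta=r-\lambda$. Eliminating $m$, $\phi$, and $\chi$ shows that an eigenvector satisfies
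\[
\Bigl[\Bigl(\lambda+\eps+\frac\eps{\lambda+\eta}\Bigr)\Bigl(1+\frac\eps{\zeta+\eta/(\zeta+1+\eta)}\Bigr)+k\Bigr](i+\chi)=0.
\]
Both factors in the product have positive real part, so their product is not in $(-\infty,0]$. Hence $i+\chi=0$. The last two equations of the system then give $\phi=\chi=0$, and so $i=m=0$, a contradiction. Thus the steady state is hyperbolic for every $k\ge0$.

At $k=0$ the system is block triangular. The $(i,m)$ block has negative trace, the $(\chi,\phi)$ block has positive trace, and both have positive determinant. By continuity in $k$, there are always exactly two stable eigenvalues. By the stable manifold theorem, the solutions that stay near the steady state lie on a two-dimensional $C^1$ manifold and converge exponentially.

These solutions are equilibria. Taking $s=-\chi$ in \eqref{eq:keya} and using $A(s)\le s^2/2$ gives
\[
\tfrac12\chi^2+\chi(\sigma-1)\le\eps\Lambda(j)+\tfrac12\eta m^2.
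\]
Hence $|\chi|\le C(|i|+|m|)$ along them for some constant $C$. The same bound then holds along solutions of the linearized system in the stable subspace. If such a solution has $i(0)=m(0)=0$, then $\chi(0)=0$. Consequently $i$ and $m$ are $o(t)$, so $\chi$ is $o(t)$ and $\phi(0)=\dot\chi(0)=0$.

The stable subspace therefore projects isomorphically onto the $(i,m)$ plane, and the stable manifold is locally a $C^1$ graph over $(I,R)$. By Theorem \ref{thm:main}(ii), every equilibrium that starts nearby lies on this graph. By Theorem \ref{thm:main}(i), every equilibrium does so eventually.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sun}]
Fix $t$ and $\lambda\in[0,1]$, and let $s_0=-1+\lambda(2+m(t)+\eps)$. The processes $\pi$ in the proof of Proposition \ref{p:key} are adapted, bounded, and Lipschitz. Hence \eqref{eq:pair} holds up to a martingale term, and \eqref{eq:two} holds with a conditional expectation at time $t$ on the right-hand side.

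All other estimates in that proof are pathwise, so \eqref{eq:keya} holds almost surely for this $(t,\lambda)$. By continuity in $\lambda$ and right continuity in $t$, it holds almost surely for all $(t,\lambda)$. The same argument applies to \eqref{eq:keyb}.

Almost every sample path therefore satisfies \eqref{eq:D}. The proof of Theorem \ref{thm:main} is uniform over all solutions of \eqref{eq:SIRS} with this property. The conditional version of \eqref{eq:Vb} then gives the claims for $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:turn}]
We may assume $\delta,\rho\le I^*/2$. By Theorem \ref{thm:main}, there is $\tau_1>0$ such that all infinite-horizon equilibria with $I(0)\ge\delta$ are within $\rho/2$ of $(I^*,R^*)$ after $\tau_1$.

Finite-horizon equilibria have $V\in[0,d/r]^3$. As in the proof of Proposition \ref{p:ex}, any sequence of them with $T\to\infty$ has a subsequence that converges to an infinite-horizon equilibrium. Hence there is $\tau\ge2\tau_1$ such that all equilibria with $T\ge\tau$ and $I(0)\ge\delta$ are within $\rho$ of $(I^*,R^*)$ on $[\tau_1,2\tau_1]$. Apply this successively to the continuation equilibria that start at $0,\tau_1,2\tau_1,\dots$, for as long as the remaining horizon is at least $\tau$. Each of them starts with $I\ge\delta$, by the previous application.
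\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:birth}]
The proof of Proposition \ref{p:ex} carries over with the new rates. For convergence, choose the unit of time so that $\gamma+\mu=1$. Put $\eta=\omega+\mu$, $\eps=I^*/S^*$, and $\tilde\eps=\gamma\eps$, and compute $\kappa,\theta,g_1,g_2,A$ from $(\tilde\eps,\eta)$.

Add $\langle H(y)\rangle-V_S$ to every coordinate of $V$. This leaves $x$ unchanged, and the result solves the Bellman equations with discount rate $r$ in which death is a transition to state $S$. So \eqref{eq:pair} and \eqref{eq:two} hold for cohorts whose dead members are replaced. Lemma \ref{l:pos} still holds: the equation for $\pi_I$ is unchanged, and $\dot\pi_S=-\eps j\pi_S+\mu(1-\pi_S)+\omega\pi_R$.

In Lemma \ref{l:stor} we now have
\[
\dot s=-\eps j(1+s)+\eps-\mu s+\omega n,\qquad \dot n=-\gamma s-(1+\omega)n.
\]
Replace $\eta$ by $\omega/\gamma$ in the definition of $P$. The counterpart of \eqref{eq:Pdot} has the extra term $-\mu s^2/g\le0$, and \eqref{eq:maxn} becomes
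\[
\frac{\gamma\omega\,s^2(1/g-\vartheta)^2}{4\vartheta(1+\omega)}-\eps s\Bigl(1-\frac1g\Bigr).
\]
This is nonpositive by \eqref{eq:valid}, because $\gamma\omega/(1+\omega)\le\eta/(1+\eta)$ and $\eps\ge\tilde\eps$. The assumption $\omega\le\gamma$ gives $\omega/\gamma\le\eta$, so \eqref{eq:key} holds as stated.

Equation \eqref{eq:j} is unchanged, and $\dot m=-\eta m-\tilde\eps(j-1)$. Since $\eps\ge\tilde\eps$, the proof of Proposition \ref{p:B} yields \eqref{eq:D} with $\tilde\eps$ in place of $\eps$ and with $B=B(\tilde\eps,\eta)$. Finally, $R\ge0$ gives $m\le\tilde\eps/\eta$. The inequality $\dot R\le\gamma-(\gamma+\eta)R$ gives
\[
m(t)\ge-\frac\gamma{\gamma+\eta}-\frac{\e^{-(\gamma+\eta)t}}{S^*},\qquad\text{where}\quad\frac\gamma{\gamma+\eta}\le\frac1{1+\eta}.
\]
The proof of Theorem \ref{thm:main} now applies, using Proposition \ref{p:plane} with parameters $(\tilde\eps,\eta)$. The claims for the original value functions follow from those for $I$ and $x$ by integrating the Bellman equations.
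\end{proof}

\end{document}
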